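\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Blow-up for a discharge model]{Finite-time blow-up for a drift--diffusion model of electrical discharge with immobile ions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35K57, 35M33, 35Q81, 82D10}
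\keywords{Gas discharge, minimal streamer model, Townsend ionization, blow-up, breakdown voltage}

\begin{abstract}
We study the drift--diffusion--Poisson system with Townsend ionization and immobile ions, known as the minimal streamer model. The gas lies between parallel electrodes, connected to a constant voltage source through an arbitrary positive resistance. We prove that, at every nonzero voltage, every planar solution with positive data creates infinitely many ions in finite time. If the ionization rate vanishes below a critical field, the same holds above an explicit breakdown voltage, and this voltage is sharp. To our knowledge these are the first finite-time singularities proved for a Townsend discharge model. They contrast with He's global existence theorem for equal diffusivities, and they show that no bound on the number of carriers is uniform as the mobility and the diffusivity of the ions tend to zero. The cause is the diffusion of electrons against the field. It carries the ionized region to an electrode at a speed bounded from below, and each halving of the distance multiplies the number of ions in the electrode layer.
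\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We consider the fluid equations for a discharge in a gas at rest,
\begin{equation}\label{eq:full}
\begin{aligned}
-\epsilon_0\Delta\phi&=p-n,\\
\partial_tp-\nabla\cdot(\epsilon_+\nabla p+\mu_+p\nabla\phi)&=\Gamma(|\nabla\phi|)\,n,\\
\partial_tn-\nabla\cdot(\epsilon_-\nabla n-\mu_-n\nabla\phi)&=\Gamma(|\nabla\phi|)\,n,
\end{aligned}
\end{equation}
with potential $\phi$, ion density $p$, electron density $n$ and ionization rate $\Gamma$. Gimperlein, He and Lacey \cite{GHL26} used them to describe discharges in micro-electro-mechanical systems. They proved local well-posedness and asked whether the densities can become infinite in finite time. He \cite[Theorem~1.2]{He26} excluded this when $\epsilon_+=\epsilon_-$ and the vacuum field is bounded.

Real gases lie at the other extreme. For air, $\epsilon_+/\epsilon_-\approx6\cdot10^{-5}$ and $\mu_+/\mu_-\approx5\cdot10^{-3}$ \cite[Table~1]{He26}. The customary approximation for fast discharges is therefore $\epsilon_+=\mu_+=0$, which gives the \emph{minimal streamer model} \cite{DW87,EvSC97}. We study its planar solutions between electrodes at $x=0$ and $x=L$. In units with $\epsilon_0=\epsilon_-=\mu_-=1$, and with $u:=\phi_x$, they satisfy
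\begin{subequations}\label{eq:sys}
\begin{align}
u_x&=n-p,\label{eq:poisson}\\
p_t&=\Gamma(|u|)\,n,\label{eq:p}\\
n_t-(n_x-nu)_x&=\Gamma(|u|)\,n,\label{eq:n}\\
n(0,t)=n(L,t)&=n_D,\qquad (u,p,n)|_{t=0}=(u_0,p_0,n_0).\label{eq:bc}
\end{align}
\end{subequations}
As in \cite{GHL26,He26}, the electrode density $n_D$ is positive. The total current $I$, which includes the displacement current, does not depend on $x$. The gap is fed by a source of voltage $V$ through a resistance $R>0$, which may be arbitrarily small:
\begin{equation}\label{eq:circuit}
I(t):=u_t+nu-n_x,\qquad \int_0^Lu\,dx+RI=V .
\end{equation}

Our hypotheses on $\Gamma$ (Assumption~\ref{ass}) say that it is nonnegative, positive above a critical field $E_c\ge0$, and of linear growth. The main example is Townsend's law,
\begin{equation}\label{eq:townsend}
\Gamma(E)=\alpha_1E\,e^{-\alpha_2/E},\qquad E_c=0 .
\end{equation}
A second example is the positive part of the net rate $E(\alpha_1e^{-\alpha_2/E}-\eta_0)$ of \cite{GHL26,He26}, with $0<\eta_0<\alpha_1$ and $E_c=\alpha_2/\log(\alpha_1/\eta_0)$.

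\subsection{Main results}
Problem \eqref{eq:sys}--\eqref{eq:circuit} has a unique maximal classical solution on an interval $[0,\Tm)$ (Lemma~\ref{lem:local}). Let $m(t):=\int_0^Lp\,dx$ be the number of ions, and set
\[
V_*:=E_c\,(L+Rn_D),\qquad m_*:=n_DL\,\big(2e^{E_cL/2}-1\big)+2E_c .
\]

\begin{theorem}[Blow-up]\label{thm:A}
Let Assumption~\ref{ass} hold. If $|V|>V_*$, or if $m(t)>m_*$ at some time, then $\Tm<\infty$ and
\begin{equation}\label{eq:blowup}
\lim_{t\to\Tm}m(t)=\infty,\qquad \int_0^{\Tm}\!\!\int_0^Ln\,dx\,dt=\infty,\qquad \int_0^{\Tm}\max_x|u|\,dt=\infty .
\end{equation}
In particular, for Townsend's law \eqref{eq:townsend} and any $V\ne0$, every solution blows up in finite time.
\end{theorem}

\begin{theorem}[Sharpness of the breakdown voltage]\label{thm:B}
Let Assumption~\ref{ass} hold, and let $\Gamma=0$ on $[0,E_c]$. For $|V|\le V_*$ the constants $u_*=V/(L+Rn_D)$, $p=n=n_D$ form a stationary solution. For $|V|<V_*$ it is stable: if the initial data are at a sufficiently small distance $d$ from it in the maximum norm, then the solution is global and stays within distance $Cd$, where $C=C(L,R,n_D)$.
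\end{theorem}

For such rates, global solutions thus exist if and only if $|V|\le V_*$. At no voltage can the number of ions grow without bound over an infinite time. For symmetric data the resistance plays no role, and we obtain blow-up under Dirichlet conditions for the potential.

\begin{corollary}[Grounded electrodes]\label{cor:dirichlet}
Let Assumption~\ref{ass} hold, let $p_0,n_0$ be even and $u_0$ odd about $L/2$, and let $m(0)>m_*$. Then the solution of \eqref{eq:sys} with $\phi(0,t)=\phi(L,t)=0$ blows up in finite time, and \eqref{eq:blowup} holds.
\end{corollary}

Extended as constants in the other variables, these functions solve \eqref{eq:full} with $\epsilon_+=\mu_+=0$ in a rectangle or a box, with the mixed boundary conditions of \cite{GHL26,He26} for $\phi$ and $n$. The singularity also has a consequence for mobile ions.

\begin{corollary}[Slow ions]\label{cor:slow}
Take data for which $\Tm<\infty$ in Theorem~\ref{thm:A} or in Corollary~\ref{cor:dirichlet}, with $p_0(0)=p_0(L)=:p_D$. Let $(u^j,p^j,n^j)$ be positive classical planar solutions of \eqref{eq:full} on $[0,\Tm)$, with $p^j=p_D$ on the electrodes and positive coefficients $\epsilon_+^j,\mu_+^j\to0$. Let all other data be unchanged, the ion current $\epsilon_+^jp^j_x+\mu_+^jp^ju^j$ being added to $I$. Then
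\[
\sup_{t<\Tm}\int_0^L(p^j+n^j)\,dx\to\infty\qquad\text{as }j\to\infty .
\]
\end{corollary}

\subsection{Background and related work}
\emph{Analysis of discharge models.} For \eqref{eq:full} with mobile ions, the local and global results of \cite{GHL26,He26} are complemented by the existence of stationary solutions for small data \cite{HX26} and by local stability and bifurcation theorems \cite{He26b}. In the Degond--Lucquin-Desreux--Morrow model the ions drift but do not diffuse. There the sparking voltage is the point at which the non-ionized state loses stability and stationary discharges bifurcate \cite{ST20,SS19}. For avalanche generation in semiconductors, see \cite{Mar85} on the stationary problem and \cite{DR19} on local well-posedness. None of these works constructs a solution that becomes singular.

In \cite[Section~6.4]{He26} a voltage separating global existence from blow-up is considered as a definition of breakdown, and is ruled out for equal diffusivities. The heuristic scaling argument of \cite[Section~6.3]{He26} also points to regularity, since the source is of lower order on small scales. It is still of lower order in \eqref{eq:n}, but in \eqref{eq:p} nothing competes with it.

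\emph{Diffusion against the field.} The mechanism behind Theorem~\ref{thm:A} is known to physicists. Ebert, van Saarloos and Caroli \cite{EvSC97} found that positively charged planar fronts advance only because electrons diffuse against their drift. In simulations, the same effect produces excessive ionization next to walls and at stagnating streamer tips. Modified source terms and fluxes have been designed to suppress it; see Soloviev and Krivtsov \cite{SK09} and Teunissen \cite[Section~4]{Teu20}. Theorem~\ref{thm:A} shows that, in the unmodified equations, this growth does not saturate.

\subsection{Contributions}
Theorem~\ref{thm:A} rests on three estimates, which hold for solutions of any size. Write $\M(r,t)$ for the larger of the numbers of ions within distance $r$ of the two electrodes, and $\omega(r):=r^{-1}\log(2+1/r)$.
\begin{enumerate}
\item \emph{Decoupling from the interior} (Proposition~\ref{prop:current}). The time-averaged current is bounded by an arbitrarily small power of $\M(r,t)+1/r$, however dense the plasma is elsewhere. This is needed because we have no upper bound in the interior, and a large current could sweep the electrons away from an electrode.
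\item \emph{Transport} (Lemma~\ref{lem:transport}). Ions within distance $b$ of an electrode give rise, after a time $O(b)$, to a comparable number of ions within any smaller distance $r$, up to an error $O(\omega(r))$.
\item \emph{Amplification} (Lemma~\ref{lem:front}). If $\M(r,t)$ reaches $\omega(r)$ quickly enough, then $\M(4r,t)$ is already larger than $\omega(r)$ by a factor that tends to infinity as $r\to0$.
\end{enumerate}

\subsection{Strategy and outline}
If $\Gamma(E)\ge\alpha E-\beta$, then \eqref{eq:p} and \eqref{eq:circuit} give the linear inequality
\begin{equation}\label{eq:key}
(p+\alpha u)_t-\alpha I\ \ge\ \alpha n_x-\beta n .
\end{equation}
In a dense plasma $n\approx p$, so this is a transport inequality directed towards $x=0$. Section~\ref{sec:prelim} contains the local theory. Section~\ref{sec:field} makes the relation $n\approx p$ precise and proves the first estimate. Its tools are classical: singular barriers of Keller--Osserman type, and comparison with a Poisson--Boltzmann state. In Section~\ref{sec:blowup} we alternate transport and amplification over dyadic scales, in a finite total time. This cascade is avoided only if $m(t)=O(t^{1+\eps})$ for all $\eps>0$, and time averaging then yields $|V|\le V_*$ and $m\le m_*$. Section~\ref{sec:rest} proves the other results, and Section~\ref{sec:disc} states what remains open.

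\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\norm\cdot$ for the maximum norm on $[0,L]$; integrals without limits are taken over $(0,L)$. We extend $p$ by zero outside $[0,L]$ and set
\[
P(x,t):=\int_0^xp(\xi,t)\,d\xi,\qquad \M(r,t):=\max\Big\{\int_0^rp\,dx,\ \int_{L-r}^Lp\,dx\Big\}.
\]
The function $\omega$ is decreasing, and $\omega(r/2)\le4\omega(r)$. The problem is invariant under the \emph{reflection} $(x,u,I,V)\mapsto(L-x,-u,-I,-V)$. Constants $c,C>0$ may depend on all the data in Assumption~\ref{ass}, but not on time or on a length scale $r$ or $b$.

\subsection{Assumptions}
\begin{assumption}\label{ass}\hfill
\begin{itemize}
\item[(A1)] (Gap and circuit.) $L,R,n_D>0$ and $V\in\R$.
\item[(A2)] (Ionization rate.) $\Gamma:[0,\infty)\to[0,\infty)$ is Lipschitz continuous, $\Gamma>0$ on $(E_c,\infty)$ for some $E_c\ge0$, and $\Gamma(E)\ge\alpha E-\beta$ for some $\alpha,\beta>0$.
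\item[(A3)] (Initial data.) $u_0,p_0,n_0\in C^1[0,L]$, $u_0'=n_0-p_0$, $n_0(0)=n_0(L)=n_D$, and $p_0,n_0\ge c_0$ for some $c_0>0$.
\end{itemize}
\end{assumption}

\subsection{Classical solutions}
A \emph{classical solution} on $[0,T)$ is a triple with $u,p,p_t,n$ continuous on $[0,L]\times[0,T)$ and $n\in C([0,T),H^1)$, such that $u\in C^1$ and $n\in C^{2,1}$ on $[0,L]\times(0,T)$ and the equations hold pointwise.

\begin{lemma}\label{lem:local}
There is a unique maximal classical solution. It satisfies $p,n\ge c_0$ and $p_t\ge0$. If $\Tm<\infty$, then $\int_0^{\Tm}\norm u\,dt=\infty$.
\end{lemma}

\begin{proof}
Let $\Phi:=\int u\,dx$. Then $u$ is the sum of $\Phi/L$ and the primitive of $n-p$ with mean zero. Integration in $x$ shows that \eqref{eq:circuit} is equivalent to
\begin{equation}\label{eq:Phi}
\Phi'=\frac LR\,(V-\Phi)-\int nu\,dx .
\end{equation}
Equations \eqref{eq:p}, \eqref{eq:n} and \eqref{eq:Phi} form a semilinear problem for $(p,n-n_D,\Phi)$. Its nonlinearity is Lipschitz on bounded sets from $C[0,L]\times H^1_0\times\R$ to $C[0,L]\times L^2\times\R$. Hence there is a unique maximal mild solution, which continues as long as it is bounded in the first space \cite[Section~3.3]{Hen81}. Write \eqref{eq:n} as
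\begin{equation}\label{eq:nondiv}
n_t-n_{xx}+un_x=n(p-n)+\Gamma(|u|)\,n .
\end{equation}
Then $n\in W^{2,1}_2$, so $n$, and with it $u$ and $p$, are H\"older continuous. Schauder theory gives the stated regularity.

The maximum principle for \eqref{eq:nondiv} gives first $n>0$, hence $p_t\ge0$ and $p\ge c_0$, and then $n\ge c_0$. At a point where $n$ equals $N(t):=\max\{\norm p,\norm n\}$ we have $n(p-n)\le0$. Therefore
\begin{equation}\label{eq:maxp}
N(t)\le N(0)\exp\int_0^t\norm{\Gamma(|u|)}\,ds .
\end{equation}
If $\Tm<\infty$ and $\norm u$ is integrable, then $p$ and $n$ are bounded, and so are $\Phi$ and $u$ by \eqref{eq:Phi}. Then \eqref{eq:nondiv} bounds $n$ in $H^1$, contradicting maximality.
\end{proof}

In particular, $P$ and $\M$ are nondecreasing in both arguments.

\subsection{A maximum principle for the circuit}
\begin{lemma}\label{lem:circuit}
Let $z$ be continuous on $[0,L]\times[0,T)$, of class $C^{2,1}$ for $t>0$, and satisfy
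\[
z_t=z_{xx}-bz_x-n(z-g)+J(t),\qquad z_x|_{x=0,L}=0,\qquad RJ=f(t)-\int z\,dx,
\]
where $b,n,g,f$ are continuous, $n\ge c_0$ and $|g|\le\kappa$. Then
\[
\norm{z(t)}\le\kappa+2\norm{z(0)}+\frac1R\int_0^te^{-c_0(t-s)}\big(|f(s)|+\kappa L\big)\,ds .
\]
\end{lemma}

\begin{proof}
The functions $Z_\pm:=\max_x(\pm z-\kappa)_+$ are locally Lipschitz for $t>0$. Evaluating the equation at an extremum of $z$ gives $Z_\pm'\le-c_0Z_\pm\pm J$ for a.e.\ $t$ with $Z_\pm>0$. If both functions are positive, $J$ cancels in their sum. If only $Z_+$ is positive, then $z\ge-\kappa$, so $RJ\le|f|+\kappa L$. The case in which only $Z_-$ is positive is symmetric. Thus $Z:=Z_++Z_-$ satisfies $Z'\le-c_0Z+(|f|+\kappa L)/R$ a.e., and the claim follows.
\end{proof}

\section{Bounds for the field and the current}\label{sec:field}

\subsection{The open-circuit field}
We compare the solution with the state that the same ions would produce at zero current. Given $p$, let $(\hat u,\hat n)$ solve
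\begin{equation}\label{eq:open}
\hat u_x=\hat n-p,\qquad \hat u_t+\hat n\hat u-\hat n_x=0,\qquad \hat n|_{x=0,L}=n_D,\qquad (\hat u,\hat n)|_{t=0}=(u_0,n_0).
\end{equation}
With $\hat\Phi:=\int\hat u\,dx$, the second equation is equivalent to the pair
\[
\hat n_t-\hat n_{xx}+\hat u\hat n_x=\hat n(p-\hat n)+p_t,\qquad \hat\Phi'=-\int\hat n\hat u\,dx .
\]
It is solved as in Lemma~\ref{lem:local}. On compact subintervals of $[0,\Tm)$ the maximum principle keeps $\hat n$ positive and bounded, and the equation for $\hat\Phi$ then has linear growth. So $(\hat u,\hat n)$ exists on all of $[0,\Tm)$.

\begin{lemma}[Screening]\label{lem:screen}
For $x\in[0,L]$, $0<r\le L$ and $t<\Tm$,
\[
-\int_{x-r}^xp\,d\xi-C\omega(r)\ \le\ \hat u(x,t)\ \le\ \int_x^{x+r}p\,d\xi+C\omega(r).
\]
\end{lemma}

\begin{proof}
By reflection it suffices to prove the upper bound. Enlarging $C$, we may assume $r\le r_0$ for a small constant $r_0$. Put $y:=x+r$. For $\xi\in[0,L]$ with $\xi<y$ let
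\[
W(\xi,t):=\hat u(\xi,t)-\int_\xi^yp,\qquad B(\xi):=2a\coth\big(a(y-\xi)\big),\qquad a:=K\omega(y).
\]
We have $W_\xi=\hat n>0$, $W\le\hat u$ and $p_t\ge0$. Hence
\[
W_t\le W_{\xi\xi}-WW_\xi,\qquad\text{while}\qquad B''=BB',\quad B'=\frac{2a^2}{\sinh^2(a(y-\xi))}>0 .
\]
Since $ay=K\log(2+1/y)$ and $y\le2L$, we can fix $K$, independently of $y$, so that $B'(0)<n_D$ and $2a\ge\norm{u_0}$. If $y\le L$, then $B\to\infty$ as $\xi\to y$. If $y>L$, then $a\le K\omega(L)$ and $y-L\le r_0$, so $B'(L)>n_D$ when $r_0$ is small.

Thus a positive maximum of $W-B$ over a bounded time interval is attained neither at $t=0$ nor at an end point in $\xi$. At any other point it would give $0\le W_t\le(B-W)B'<0$. Therefore $W(x,t)\le B(x)\le2a+2/r\le C\omega(r)$.
\end{proof}

\subsection{The Poisson--Boltzmann state}
For each $t$ let $\psi$ be the unique solution of
\[
-\psi_{xx}+e^\psi=p,\qquad \psi_x|_{x=0,L}=0,
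\]
and put $\rho:=e^\psi$. The maximum principle gives $\rho\ge c_0$. By the implicit function theorem, $\psi\in C^1([0,\Tm),C^2[0,L])$. The derivative $\theta:=\psi_t$ solves $-\theta_{xx}+\rho\theta=p_t\ge0$ with Neumann conditions. Hence $\theta\ge0$, and $\rho_*(t):=\max\{\rho(0,t),\rho(L,t)\}$ is nondecreasing.

\begin{lemma}\label{lem:PB}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\psi_x^2\le2\rho$ and $|\theta_x|\le2\rho^{1/2}\theta$.
\item[(ii)] $|\hat u|\le C\rho^{1/2}\log(2+\rho)$.
\item[(iii)] $\rho_*(t)^{1/2}\le\M(r,t)+6/r$ for $0<r\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\rho-\psi_x^2/2$ has derivative $p\psi_x$. At its minimum, interior or not, we therefore have $\psi_x=0$, so it is positive. Next, $D:=2\rho^{1/2}\theta-\theta_x$ satisfies $D(0)\ge0$ and
\[
D_x\ge-\sqrt2\,\rho\theta+2\rho^{1/2}\big(2\rho^{1/2}\theta-D\big)-\rho\theta\ge-2\rho^{1/2}D .
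\]
So $D\ge0$, and reflection gives the bound for $-\theta_x$.

(ii) By (i), $w:=\rho^{-1/2}$ satisfies $|w_x|\le1$. Within distance $w(x)/2$ of $x$ we thus have $\rho\le4w(x)^{-2}$ and $|\psi_x|\le3/w(x)$. The integral of $p=\rho-\psi_{xx}$ over this set is at most $C/w(x)$. Now apply Lemma~\ref{lem:screen} with $r=\min\{w(x)/2,L\}$.

(iii) On $[0,r]$ the function $W:=\psi_x-\int_x^rp$ satisfies $W_x=\rho\ge W_+^2/2$. As it stays finite, $W(r/2)\le4/r$. Hence
\[
\frac1{w(0)}-\frac2r\le\int_0^{r/2}\frac{dx}{(w(0)+x)^2}\le\int_0^{r/2}\rho\,dx=W(r/2)-W(0)\le\frac4r+P(r,t).
\]
The other electrode is treated by reflection.
\end{proof}

\subsection{Decoupling from the interior}
\begin{proposition}\label{prop:current}
For $0<\eps\le1/2$, $0<r\le L$ and $0\le s\le t<\Tm$,
\[
\norm{(u-\hat u)(s)}+\frac1{1+t-s}\int_s^t|I|\,d\tau\le C_\eps\big(\M(r,t)+1/r\big)^\eps .
\]
\end{proposition}

\begin{proof}
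Put $\delta:=\eps/2$; constants may depend on $\delta$. We first bound the open-circuit voltage $\hat\Phi$. The difference $\zeta:=\hat u-\psi_x$ satisfies
\[
\zeta_x=\hat n-\rho,\qquad \zeta_t=\rho\,(\zeta_x/\rho)_x-\hat n\zeta-\theta_x .
\]
Let $\jb\zeta:=(1+\zeta^2)^{1/2}$ and $H(\zeta):=\jb\zeta^{1+\delta}/(1+\delta)$, so that $H'=\zeta\jb\zeta^{\delta-1}$ and $H''\ge\delta\jb\zeta^{\delta-1}$. By Lemma~\ref{lem:PB}(i)--(ii),
\begin{equation}\label{eq:zeta}
\jb\zeta^{2-\delta}\le C\rho,\qquad\text{hence}\qquad H\le C\rho,\quad |H'|\le C\rho^\delta .
\end{equation}
We test the equation with $H'(\zeta)/\rho$. Since $\rho_t\ge0$,
\[
\frac d{dt}\int\frac H\rho\,dx+\int\frac{H''\zeta_x^2+\hat n\zeta H'}\rho\,dx\le\Big[\frac{H'\zeta_x}\rho\Big]_0^L+\int\frac{|H'||\theta_x|}\rho\,dx .
\]

\emph{Dissipation.} Where $\hat n\ge\rho/2$, the second integrand on the left is at least $(|\zeta|-1)/2$. Elsewhere $|\zeta_x|\ge\rho/2$, and it is at least $\frac\delta4\rho\jb\zeta^{\delta-1}\ge c|\zeta|$ by \eqref{eq:zeta}.

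\emph{Boundary terms.} On the electrodes $|\zeta_x|/\rho\le1+n_D/c_0$, so these terms are at most $C\rho_*^\delta$.

\emph{Source.} By Lemma~\ref{lem:PB}(i), the last integral is at most
\[
C\int\rho^{\delta-1/2}\theta\,dx=-\frac{C}{1/2-\delta}\,\frac d{dt}\int\rho^{\delta-1/2}\,dx .
\]

Both $\int H/\rho\,dx$ and $\int\rho^{\delta-1/2}dx$ lie between $0$ and a constant. Hence $\int_s^t\!\int|\zeta|\le C\rho_*(t)^\delta$ whenever $t-s\le1$. Since $\hat\Phi=\int\zeta\,dx+\log(\rho(L)/\rho(0))$, it follows that
\begin{equation}\label{eq:emf}
\int_s^t|\hat\Phi|\,d\tau\le C\rho_*(t)^\delta\qquad\text{for }0\le t-s\le1 .
\end{equation}

Now $z:=u-\hat u$ vanishes at $t=0$, and $z_x=n-\hat n$ vanishes on the electrodes. By \eqref{eq:circuit} and \eqref{eq:open},
\[
z_t=z_{xx}-\hat uz_x-nz+I,\qquad RI=V-\hat\Phi-\int z\,dx .
\]
Lemma~\ref{lem:circuit} with $\kappa=0$, and \eqref{eq:emf} summed over unit intervals, give $\norm{z(t)}\le C\rho_*(t)^\delta$. The formula for $RI$ then gives $\int_s^t|I|\le C(1+t-s)\rho_*(t)^\delta$ for all $s\le t$. We conclude by Lemma~\ref{lem:PB}(iii).
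\end{proof}

Taking $r=L$ in Lemma~\ref{lem:screen} and Proposition~\ref{prop:current}, we obtain
\begin{equation}\label{eq:um}
\norm{u(t)}\le C\big(1+m(t)\big).
\end{equation}

\begin{corollary}[Blow-up alternative]\label{cor:alt}
If $\Tm<\infty$, then \eqref{eq:blowup} holds.
\end{corollary}

\begin{proof}
The third assertion is in Lemma~\ref{lem:local}. The first follows from it by \eqref{eq:um}, because $m$ is nondecreasing. The second follows from $m'\le C(1+m)\int n\,dx$.
\end{proof}

\section{Blow-up: proof of Theorem~\ref{thm:A}}\label{sec:blowup}

By Corollary~\ref{cor:alt}, it suffices to show that a global solution satisfies $|V|\le V_*$ and $m\le m_*$. Throughout this section we therefore assume $\Tm=\infty$.

\subsection{Transport towards the electrodes}
\begin{lemma}[Transport]\label{lem:transport}
There is $C_1\ge1$ such that, for $0<r\le b\le L/2$ and $t_0\ge0$,
\[
\M(b,t_0)\le C_1\big(\M(r,\,t_0+8b/\alpha)+\omega(r)\big).
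\]
\end{lemma}

\begin{proof}
Let $M:=\M(r,t_0+8b/\alpha)+\omega(r)$, so that $M\ge\omega(L)$. By reflection it suffices to show $P(b,t_0)\le CM$. Fix an integer $k\ge3+\alpha L+2\beta L/\alpha$, and put
\[
\sigma:=\frac\alpha4,\qquad y(t):=2b-\sigma(t-t_0),\qquad \chi:=(y-x)_+^k,\qquad v:=u-\int_{t_0}^tI\,d\tau .
\]
We work on $[t_0,t_1]$, where $y(t_1)=r/2$; note that $t_1<t_0+8b/\alpha$. On this interval $|v-\hat u|\le CM$ by Proposition~\ref{prop:current}.

\emph{Bounds for $v$.} Lemma~\ref{lem:screen} with radius $r/2$ gives
\begin{equation}\label{eq:vup}
v\le CM\qquad\text{on }[0,r/2].
\end{equation}
For $x<y$ we use the radius $h(x):=(y-x)/(2k)$, and find that the negative part of $v$ satisfies
\[
v_-(x)\le\int_{x-h(x)}^xp\,d\xi+C\omega(h(x))+CM .
\]
A given $\xi$ lies in $[x-h(x),x]$ only if $\xi\le x\le\xi+h(\xi)$. Also $\int_0^y\omega(s)s^j\,ds\le Cy^{j+1}\omega(y)$ for $j\ge1$, and $\omega(y)\le4M$. By Fubini's theorem,
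\begin{equation}\label{eq:vlow}
\int_0^yv_-\,(y-x)^j\,dx\le\frac1{2k}\int_0^yp\,(y-x)^{j+1}\,dx+CMy^{j+1},\qquad 1\le j\le k .
\end{equation}

\emph{A moving moment.} Let $G:=\int(p+\alpha v)\chi\,dx$. We have $\chi_t=-\sigma|\chi_x|$ and, by the choice of $k$,
\[
\beta\chi\le\tfrac\alpha2|\chi_x|,\qquad \alpha|\chi_x|\le2\chi_{xx}.
\]
Multiplying \eqref{eq:key} by $\chi$ and integrating by parts, we get
\[
G'\ge2\sigma\int n|\chi_x|\,dx-\sigma\int(p+\alpha v)|\chi_x|\,dx-\alpha n_Dy^k .
\]
We insert $n=p+v_x$ and integrate by parts once more:
\[
G'\ge\sigma\int p|\chi_x|\,dx+\sigma\int v\,\big(2\chi_{xx}-\alpha|\chi_x|\big)\,dx-2\sigma ky^{k-1}v(0,t)-\alpha n_Dy^k .
\]
The second integral is at least $-2\int v_-\chi_{xx}\,dx$. By \eqref{eq:vlow} with $j=k-2$, this is at least $-\int p|\chi_x|\,dx-CMy^{k-1}$. Together with \eqref{eq:vup}, we obtain $G'\ge-CMy^{k-1}$. Hence
\[
G(t_0)\le G(t_1)+CMb^k\le CMb^k,
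\]
where the last step uses \eqref{eq:vup} and $P(r/2,t_1)\le M$. On the other hand, \eqref{eq:vlow} with $j=k$ and the inequality $\alpha L\le k$ give
\[
G(t_0)\ge\frac12\int p\chi\,dx\Big|_{t=t_0}-CMb^k\ge\frac12b^kP(b,t_0)-CMb^k .
\]
Thus $P(b,t_0)\le CM$.
\end{proof}

\subsection{Amplification}
The constant $C_1$ represents a loss, which the next lemma more than compensates. The idea is that the electron density rises exponentially on the scale $1/\omega(r)$. The ionized region therefore advances in steps of this length, and each step deposits a number of ions of order $\omega(r)$.

\begin{lemma}[Amplification]\label{lem:front}
For $\gamma\in(0,1)$ and $K\ge1$ there is $r_1>0$ with the following property. If $r\le r_1$, $t\le r^{\gamma-1}$ and $\M(r,t)\ge\omega(r)$, then $\M(4r,t)>K\omega(r)$.
\end{lemma}

\begin{proof}
Write $\omega=\omega(r)$. After a reflection we may assume $P(r,t)\ge\omega$. Suppose that $\M(4r,t)\le K\omega$. Constants may now depend on $K$ and $\gamma$, and $o(\cdot)$ refers to $r\to0$, uniformly in all other variables. Lemma~\ref{lem:screen} and Proposition~\ref{prop:current} with $\eps=\gamma/2$ give
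\begin{equation}\label{eq:local}
|u|\le C\omega\quad\text{on }[0,3r]\times[0,t],\qquad \int_0^t|I|\,ds\le C\omega .
\end{equation}
Put
\[
s_1:=r^{\gamma/2-1},\qquad s_2:=r^{\gamma/4-1},\qquad \lambda:=\frac{\log(s_2/s_1)}{3r}=\frac{\gamma\log(1/r)}{12\,r},
\]
so that $c\omega\le\lambda\le\omega$ for small $r$. Fix $\xi\in[r,3r]$. Since $P(\xi,0)\le Cr$, there is $\tau\in(0,t]$ with
\begin{equation}\label{eq:stop}
P(\xi,\tau)=\lambda/4 .
\end{equation}

\emph{Step 1: approximate log-convexity.} On $[0,\xi]$ let $S_j(x):=\int_0^\tau nu^j\,ds$ for $j=0,1,2$. From $n_x=nu+u_t-I$, $u_x=n-p$ and \eqref{eq:local} we obtain $|S_0'-S_1|\le C\omega$ and
\[
S_1'=S_2+\int_0^\tau\big(uu_t-Iu+n^2-np\big)\,ds\ge S_2-p(x,\tau)S_0-C\omega^2 .
\]
Let $h:=S_1/S_0$. Then $|h|\le C\omega$, and $S_2/S_0\ge h^2$ by the Cauchy--Schwarz inequality. Therefore
\[
|(\log S_0)'-h|\le C\omega/S_0,\qquad h'\ge-p(x,\tau)-C\omega^2/S_0 .
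\]
Both $\omega/s_1$ and $r\omega^2/s_1$ are $o(\lambda)$. Using \eqref{eq:stop}, we conclude for small $r$ that
\begin{equation}\label{eq:logconvex}
(\log S_0)'(x')\ge(\log S_0)'(x)-\lambda/2\qquad\text{if }S_0\ge s_1\text{ on }[x,x']\subset[0,\xi].
\end{equation}

\emph{Step 2: exponential growth in $x$.} By \eqref{eq:p}, (A2) and \eqref{eq:local},
\begin{equation}\label{eq:pS}
\alpha S_1-\beta S_0\le p(\cdot,\tau)\le C+C\omega S_0 .
\end{equation}
The upper bound and \eqref{eq:stop} give $\max S_0\ge c/r>s_2$, whereas $S_0(0)=n_D\tau<s_1$. Let $x_2$ be the first point where $S_0=s_2$, and $x_1$ the last point before $x_2$ where $S_0=s_1$. By the mean value theorem, $(\log S_0)'(x_0)\ge\lambda$ at some $x_0\in(x_1,x_2)$. To the right of $x_0$, \eqref{eq:logconvex} shows that $S_0$ increases as long as $S_0\ge s_1$. Hence
\[
S_0\ge s_1\quad\text{and}\quad S_0'\ge\tfrac\lambda2S_0\qquad\text{on }[x_0,\xi].
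\]
On this interval $\omega$ and $S_0$ are $o(S_0')$. The lower bound in \eqref{eq:pS} thus gives $p(\cdot,\tau)\ge\frac\alpha2S_0'$ there, and \eqref{eq:stop} yields $S_0(\xi)\le s_2+\lambda/(2\alpha)\le C\lambda$. Since $S_0\le s_2$ on $[0,x_0]$, we arrive at
\[
S_0(x)\le s_2+C\lambda e^{-\lambda(\xi-x)/2}\qquad\text{on }[0,\xi].
\]

\emph{Step 3: counting the ions.} Insert the last bound into \eqref{eq:pS}. For $0<\ell\le\lambda r$,
\[
P(\xi-\ell/\lambda,\tau)\le Cr+C\omega\big(r^{\gamma/4}+e^{-\ell/2}\big).
\]
Fix $\ell$, independently of $r$ and $\xi$, so that the right-hand side is at most $\lambda/8$ for small $r$. By \eqref{eq:stop} and $p_t\ge0$,
\[
\int_{\xi-\ell/\lambda}^\xi p(x,t)\,dx\ge\frac\lambda8\qquad\text{for every }\xi\in[r,3r].
\]
At least $r\lambda/\ell$ of these intervals have disjoint interiors. Hence $P(3r,t)\ge r\lambda^2/(8\ell)\ge c\,\omega\log(1/r)$. For small $r$ this contradicts $\M(4r,t)\le K\omega$.
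\end{proof}

\subsection{The cascade}
\begin{proposition}\label{prop:cascade}
A global solution satisfies $m(t)\le C_\eps(1+t)^{1+\eps}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$, and let $r_1\le\min\{L/8,\alpha/64\}$ be given by Lemma~\ref{lem:front} for $K=8C_1$. If $r\le r_1$, $t\le r^{\gamma-1}$ and $\M(r,t)\ge\omega(r)$, then $\M(4r,t)>8C_1\omega(r)$. Lemma~\ref{lem:transport}, with the radii $r/2$ and $4r$, now gives
\[
\M(r/2,\,t+32r/\alpha)\ge8\omega(r)-\omega(r/2)\ge\omega(r/2).
\]
If moreover $t+1\le r^{\gamma-1}$, this step can be repeated indefinitely, because the waiting times add up to $64r/\alpha\le1$. We would get $m(t+1)\ge\omega(2^{-j}r)$ for all $j$, which is impossible.

For large $t$ and $r:=(t+1)^{-1/(1-\gamma)}$ we therefore have $\M(r,t)<\omega(r)$. Lemma~\ref{lem:transport} with $b=L/2$ gives $m(t-4L/\alpha)\le4C_1\omega(r)$. Since $\gamma$ is arbitrary, the claim follows.
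\end{proof}

\subsection{Closure by time averaging}
Let $S(x,t):=\int_0^tn\,ds$ and $Q(t):=\int_0^tI\,ds$. By (A2), for each $\delta>0$ we have $E\le E_c+\delta+C_\delta\Gamma(E)$ for all $E\ge0$. With \eqref{eq:p} and $n\ge c_0$ this gives, at every $x$,
\begin{equation}\label{eq:avg}
\int_0^tn|u|\,ds\le(E_c+\delta)S+C_\delta\,p(x,t),\qquad \int_0^t|u|\,ds\le(E_c+\delta)t+C_\delta\,p(x,t).
\end{equation}
Integrating the definition of $I$ in time, and using \eqref{eq:um}, we find
\begin{equation}\label{eq:Sx}
|S_x+Q|\le(E_c+\delta)S+C_\delta\,p+C(1+m),\qquad S(0,t)=S(L,t)=n_Dt .
\end{equation}
Gronwall's inequality in $x$ yields
\begin{equation}\label{eq:S}
\norm{S(t)}\le C\big(1+t+m(t)+|Q(t)|\big).
\end{equation}

\begin{lemma}\label{lem:sublinear}
A global solution satisfies $m(t)\le C(1+t)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\eps=1/18$ and let $t$ be large. Proposition~\ref{prop:cascade}, and Proposition~\ref{prop:current} with $r=L$ and exponent $\eps/2$, give $\norm{(u-\hat u)(t)}\le Ct^\eps$ and $|Q(t)|\le Ct^{1+\eps}$. By \eqref{eq:um}, \eqref{eq:S} and \eqref{eq:p},
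\[
\norm{u(t)}+\norm{S(t)}\le Ct^{1+\eps},\qquad \norm{p(t)}\le Ct^3 .
\]
Put $r:=t^{-1/3}$. For $s\in[t,2t]$, equation \eqref{eq:poisson} and Lemma~\ref{lem:screen} at the points $r$ and $L-r$ give
\[
\int_{2r}^{L-2r}p(x,t)\,dx\le\int_{2r}^{L-2r}p(x,s)\,dx\le\int_r^{L-r}n(x,s)\,dx+C\omega(r)+Ct^\eps .
\]
Averaging over $s$, we see that the left-hand side is at most $Ct^{1/2}$. So there is $a\in[2r,3r]$ with $p(a,t)+p(L-a,t)\le Ct$. We integrate \eqref{eq:poisson} over $(a,L-a)\times(0,t)$ and use the second inequality of \eqref{eq:avg} at $a$ and $L-a$:
\[
\frac t2\int_a^{L-a}p(x,t/2)\,dx\le L\norm{S(t)}+Ct\le Ct^{1+\eps}.
\]
At the earlier time $s:=t^{1/9}$ it follows that $m(s)\le Ct^\eps+6r\norm{p(s)}\le Cs^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:sublinear} and \eqref{eq:avg}, every interval $J\subset[0,L]$ satisfies
\begin{equation}\label{eq:uavg}
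\limsup_{t\to\infty}\frac1t\int_0^t\!\!\int_J|u|\,dx\,ds\le E_c|J| .
\end{equation}
Since $RQ=Vt-\int_0^t\!\int u$, we have $Q=O(t)$, and then $\norm S=O(t)$ by \eqref{eq:S}. By \eqref{eq:Sx}, $S_x/t$ is the sum of a bounded function and a function that tends to zero in $L^1$. Along a sequence $t_j\to\infty$, therefore, $Q/t_j$ converges to a number $\bar I$, and $S/t_j$ converges uniformly to a Lipschitz function $\bar n>0$. As $\delta$ is arbitrary,
\[
|\bar n'+\bar I|\le E_c\bar n\quad\text{a.e.},\qquad \bar n(0)=\bar n(L)=n_D .
\]

\emph{The voltage.} We have $\big(e^{-E_cx}(\bar n-n_D)\big)'\le e^{-E_cx}(E_cn_D-\bar I)$. Integration over $(0,L)$ gives $\bar I\le E_cn_D$, and reflection gives $|\bar I|\le E_cn_D$. By \eqref{eq:uavg},
\[
|V|\le R|\bar I|+E_cL\le V_* .
\]

\emph{The number of ions.} Now $|\bar n'|\le E_c(\bar n+n_D)$. Integrating from the nearer electrode, we get $\bar n\le n_D(2e^{E_cL/2}-1)$. Fix $t_0\ge0$ and $a\in(0,L/2)$. For $x\in(0,a)$ and $t_j>t_0$, \eqref{eq:poisson} gives
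\[
(t_j-t_0)\int_a^{L-a}p(\xi,t_0)\,d\xi\le\int S(\xi,t_j)\,d\xi+\int_0^{t_j}\big(|u(x,s)|+|u(L-x,s)|\big)\,ds .
\]
Average over $x$, divide by $t_j$ and use \eqref{eq:uavg}. Letting $j\to\infty$ and then $a\to0$, we obtain $m(t_0)\le\int\bar n\,dx+2E_c\le m_*$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:B} and the corollaries}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The constant state is a solution because $|u_*|\le E_c$; its current is $I_*=n_Du_*$. Let $|u_*|<E_c$ and $d\le n_D/2$, so that we may take $c_0=n_D/2$. As long as $\norm u\le E_c$, we have $p=p_0$. Put $g(x):=\int_0^x(p_0-n_D)$ and $z:=u-u_*+g$. Then $z_x=n-n_D$, and
\[
z_t=z_{xx}-u_*z_x-n(z-g)+(I-I_*),\qquad R(I-I_*)=\int g\,dx-\int z\,dx .
\]
Lemma~\ref{lem:circuit} with $\kappa=Ld$ gives $\norm{u-u_*}\le C(L,R,n_D)\,d$. For small $d$, the inequality $\norm u<E_c$ therefore persists, and $\Tm=\infty$ by Lemma~\ref{lem:local}. The maximum principle for \eqref{eq:nondiv} gives $\norm{n-n_D}\le d$.
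\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Solve \eqref{eq:sys}--\eqref{eq:circuit} with $V=0$ and any $R>0$. By uniqueness the solution is invariant under the reflection, so $\Phi\equiv0$. It thus solves the Dirichlet problem, whose solution is unique by the proof of Lemma~\ref{lem:local} with \eqref{eq:Phi} replaced by $\Phi=0$. Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Suppose that $\int(p^j+n^j)\,dx$ is uniformly bounded along a subsequence. Then $\norm{u^j}\le C(1+|\Phi^j|)$. Either $\Phi^j=0$, or $\Phi^j$ solves \eqref{eq:Phi} with $n^j+\mu^j_+p^j$ in place of $n$. In both cases $u^j$ and $I^j$ are uniformly bounded.

The drift term of the ion equation is $\mu_+^ju^jp^j_x+\mu_+^jp^j(n^j-p^j)$, so the argument for \eqref{eq:maxp} applies and bounds $p^j$ and $n^j$ uniformly. By \eqref{eq:nondiv}, $n^j$ is bounded in $W^{2,1}_2$. Moreover, $u^j_x$ is bounded, and $u^j_t$ is bounded in $L^2((0,\Tm),H^{-1})$. By the Aubin--Lions lemma, along a further subsequence $n^j$ and $u^j$ converge uniformly and $p^j$ converges weakly-$*$.

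The ion flux tends to zero in the sense of distributions. The limit therefore satisfies $p=p_0+\int_0^t\Gamma(|u|)n\,ds$ and is a bounded mild solution of the problem with immobile ions. By uniqueness it is the maximal solution, which contradicts \eqref{eq:blowup}.
\end{proof}

\begin{remark}[A field along the walls]
Consider the slab $0<x<L$ with the wall potential $\phi=E_\parallel y$, where $y$ is a tangential coordinate. Solutions of the form $\phi=E_\parallel y+\varphi(x,t)$, with densities independent of $y$, satisfy \eqref{eq:sys} with the rate $E\mapsto\Gamma\big((E^2+E_\parallel^2)^{1/2}\big)$. For $E_\parallel>E_c$ this rate satisfies (A2) and has a positive lower bound, even if $\Gamma$ is the untruncated net rate of \cite{GHL26,He26}. Then $m'\ge c$, so every symmetric solution satisfying (A3) blows up in finite time.
\end{remark}

\section{Discussion and open problems}\label{sec:disc}

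\subsection{The role of diffusion}
Without electron diffusion the current law reads $u_t=-nu+I$. The proof of Lemma~\ref{lem:circuit} then gives $\norm{u(t)}\le2\norm{u_0}+|V|t/R$, which excludes \eqref{eq:blowup}. The singularity is thus induced by diffusion. It requires that electrons ionize at the rate set by the local field even while they move against their drift. Our results concern the equations, and mark a limit of this approximation; they do not assert that densities become infinite in a real gas.

Heuristically, mobile ions stop the cascade once their drift speed $\mu_+E$ exceeds the speed of the front, which is of order $\alpha_1\epsilon_-$ in physical units. For the values in \cite[Table~1]{He26} this happens only near $E=4\cdot10^8$~V/m. A rate of divergence in Corollary~\ref{cor:slow} would make this precise.

\subsection{The form of the singularity}
The cascade suggests a front that reaches an electrode at time $\Tm$, with a field of order $\omega(\Tm-t)$. We have not proved this. Our argument is by contradiction, and it does not exclude an earlier singularity in the interior.

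\subsection{Other settings}
Three restrictions are used in the proof. The condition $R>0$ enters through Lemma~\ref{lem:circuit}, and the case $R=0$, $V\ne0$ remains open. The sign of $\Gamma$ makes $p$ monotone in time, so rates that become negative through attachment are not covered. Finally, Lemma~\ref{lem:screen} is one-dimensional, and we do not know whether every non-planar solution blows up above the breakdown voltage.

\end{document}
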